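\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Hm}{\operatorname{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}

\begin{document}

\title[Hypersurfaces with vanishing hessian via row reduction]{Polar images and duals of hypersurfaces with vanishing hessian via row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gondim, Russo and Staglian\`o describing the polar image and the dual variety of the hypersurface $g(u\bx-v\by)=0$. Both varieties are read off from a single block triangular matrix, and the Dual Cayley Trick is not needed. The same argument applies to their determinantal generalisation, where it also proves an equality that they left open.
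\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface $X=V(f)\subset\p^N$ has \emph{vanishing hessian} when the matrix of second derivatives of $f$ is everywhere singular. Cones have this property, and Hesse believed that nothing else does. Gordan and Noether \cite{GN} showed that he was right exactly when $N\leq 3$. For the classical counterexamples and their history we refer to \cite{CRS} and \cite[Chapter 7]{Russo}.

Two varieties in the dual space are attached to $X$: the closure $Z_X$ of the image of the polar map, and the dual variety $X^*\subset Z_X$. The hessian vanishes precisely when $Z_X\neq(\p^N)^*$. In most classical examples $X^*$ has codimension one in $Z_X$. Examples of large codimension were found by Cunha, Ramos and Simis \cite{CuRaSi} among the degenerations of the generic determinant.

Gondim, Russo and Staglian\`o \cite{GRS} obtained a general source of such examples. To an irreducible form $g$ they associate $X=V(g(u\bx-v\by))$. Their main result \cite[Theorem 2.1]{GRS} determines $Z_X$ and $X^*$, and shows that the codimension goes up by one in passing from $V(g)$ to $X$. They find $Z_X$ by proving one inclusion and then solving a non-linear system for a preimage of a general point. For $X^*$ they outline a direct argument, and then give a full proof through Chow hypersurfaces and the Dual Cayley Trick of Weyman and Zelevinsky \cite{WZ}; see also Kohn's treatment of this trick in \cite{Kohn}. In \cite[Theorem 3.5]{GRS} they replace the minors $ux_j-vy_j$ by minors of order $r+1$. There they obtain only an inclusion for $Z_X$, and ask whether it is an equality \cite[Remark 3.6]{GRS}.

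We derive all these statements, and the equality, from one computation. Arrange the variables in a matrix. The polar map respects row equivalence, so it is enough to evaluate the gradient at a row reduced matrix, where it has the shape
$$
\begin{pmatrix}\nabla g&*\\ 0&\deg(g)\,g\,I_r\end{pmatrix}.
$$
The case $g\neq0$ gives $Z_X$ and the case $g=0$ gives $X^*$. As the images are computed exactly, there is no reverse inclusion to prove. Grassmannians and Chow forms do not appear, and no second derivative is calculated.

The construction and the statements are those of \cite{GRS}, and our tools are old. The equivariance of the gradient of a relative invariant is basic in the work of Sato and Kimura \cite{SK}; see also \cite{KS}. Reduction to a normal form is applied to the generic determinant in \cite[Proposition 4.1]{GRS}, and column operations are used in \cite{Taylor} to show that certain other hessians vanish. That the matrix above has rank at most one when $g=0$ is an instance of the coisotropy of Chow hypersurfaces, see \cite[Chapter 4, Section 3]{GKZ} and \cite{Kohn}.

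Section 1 contains the notation and the equivariance lemma. In Section 2 we prove the main theorem of \cite{GRS}. Section 3 treats minors of arbitrary order.

\section{Preliminaries and definitions}

We work over an algebraically closed field $\K$ of characteristic zero. The point of projective space defined by a non-zero vector or matrix $M$ is written $[M]$. Bold letters denote row vectors.

\subsection{The polar map}\label{ss:polar}
Let $f$ be a reduced form of degree at least two, let $X=V(f)\subset\p^N$, and let $\nabla f$ be the vector of partial derivatives of $f$. The \emph{polar map} is
$$\nabla_f:\p^N\dashrightarrow(\p^N)^*,\qquad [\bx]\longmapsto[\nabla f(\bx)].$$
It is defined on the smooth locus $X_{\rm reg}$ and, by Euler's formula, on $\p^N\setminus X$. The \emph{polar image} and the \emph{dual variety} of $X$ are
$$Z_X=\overline{\nabla_f(\p^N\setminus X)},\qquad X^*=\overline{\nabla_f(X_{\rm reg})}.$$
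These closures do not change if the source is replaced by a dense open subset.

The hessian matrix $\Hm(f)$ is the Jacobian matrix of $\nabla f$, so its generic rank is
\begin{equation}\label{rank}
\rk\Hm(f)=\dim Z_X+1.
\end{equation}
A linear form with coefficients $c_i$ vanishes on $X^*$ if and only if $f$ divides $\sum c_i\,\partial f/\partial x_i$, which for degree reasons means that this sum is zero. Hence $X$ is a cone if and only if $X^*$ is degenerate, that is, contained in a hyperplane.

The Biduality Theorem states that $W^{**}=W$ for every irreducible variety $W\subsetneq\p^N$; see \cite[Chapter 1, Theorem 1.1]{GKZ} or \cite{Kleiman}. It will serve only to put our statements in the form they have in \cite{GRS}.

\subsection{Row equivalence}
When the variables of $f$ are the entries of an $m\times k$ matrix $M$, we arrange the dual coordinates in the same way. Thus $\nabla f(M)$ is the $m\times k$ matrix $(\partial f/\partial M_{ij})$. The Segre embedding of $\p^{m-1}\times W$, for $W\subseteq(\p^{k-1})^*$, consists of the points $[p\,\bw]$, where $p\in\K^m$ is a non-zero column and $[\bw]\in W$. For $M\neq0$ let
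$$\Orb(M)=\{[PM]\;:\;P\in\GL_m\}$$
be the row equivalence class of $M$.

\begin{lemma}\label{orbits}
Suppose that $f(PM)=\det(P)^df(M)$ for all $M$ and all $P\in\GL_m$. If $\nabla f(M)\neq0$, then $\nabla_f$ is defined on $\Orb(M)$ and maps it onto $\Orb(\nabla f(M))$.
\end{lemma}

\begin{proof}
Differentiating with respect to $M$ gives $P^t\,\nabla f(PM)=\det(P)^d\,\nabla f(M)$. Hence $[\nabla f(PM)]=[(P^t)^{-1}\nabla f(M)]$, and $(P^t)^{-1}$ runs through $\GL_m$.
\end{proof}

\section{Hypersurfaces with vanishing hessian built from minors of order two}

\subsection{The construction}\label{ss:setup}
Let $g\in\K[z_1,\ldots,z_n]$ be an irreducible form of degree $d\geq2$ such that $V(g)\subset\p^{n-1}$ is not a cone. Its dual variety $Y\subset(\p^{n-1})^*$ is then non-degenerate. As in \cite{GRS}, we write $Y^*=V(g)$, so that $Z_{Y^*}$ is the polar image of $V(g)$.

Write the coordinates of $\p^{2n+1}$ as a $2\times(n+1)$ matrix and put
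$$
M=\begin{pmatrix}\bx&v\\ \by&u\end{pmatrix},\qquad f(M)=g(u\bx-v\by),\qquad X=V(f)\subset\p^{2n+1}.
$$
The entries of $u\bx-v\by$ are $2\times2$ minors of $M$. Hence $f(PM)=\det(P)^df(M)$, and Lemma \ref{orbits} applies.

Let $L'\subset(\p^{2n+1})^*$ be the line of matrices whose first $n$ columns are zero. The cone with vertex $L'$ over the Segre product $\p^1\times Z_{Y^*}$, placed in the first $n$ columns, is
\begin{equation}\label{cone}
S(L',\p^1\times Z_{Y^*})=\{[\,p\,\bw\mid q\,]\;:\;[\bw]\in Z_{Y^*},\ \ 0\neq(p\mid q)\in\K^{2\times2}\}.
\end{equation}
Finally, let $\widetilde Y\subset(\p^n)^*$ be the cone over $Y$ with vertex $(0:\cdots:0:1)$. It is the closure of the set of points $[(\bw,c)]$ with $[\bw]\in Y$ and $c\in\K$.

\subsection{Polar image and dual variety}

\begin{theorem}[{\cite[Theorem 2.1]{GRS}}]\label{main}
The form $f$ is irreducible, and $X$ has vanishing hessian and is not a cone. Moreover:
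\begin{enumerate}
\item[(i)] $Z_X=S(L',\p^1\times Z_{Y^*})$;
\item[(ii)] $X^*=\p^1\times\widetilde Y$, in its Segre embedding;
\item[(iii)] $\codim(X^*,Z_X)=\codim(Y,Z_{Y^*})+1$.
\end{enumerate}
If the hessian of $g$ is not zero, then $Z_{Y^*}=(\p^{n-1})^*$, so that the codimension in {\rm (iii)} is $\codim(Y,(\p^{n-1})^*)+1$.
\end{theorem}

\begin{proof}
Every matrix with $(u,v)\neq(0,0)$ is row equivalent to a matrix $M_0$ with $v=0$ and $u=1$. Put $\bw=\nabla g(\bx)$. The chain rule and Euler's formula $\bw\bx^t=d\cdot g(\bx)$ give
\begin{equation}\label{key}
M_0=\begin{pmatrix}\bx&0\\ \by&1\end{pmatrix},\qquad
f(M_0)=g(\bx),\qquad
\nabla f(M_0)=\begin{pmatrix}\bw&-\bw\by^t\\ \mathbf 0&d\cdot g(\bx)\end{pmatrix}.
\end{equation}

(i) The complement of $X$ is the union of the classes $\Orb(M_0)$ with $g(\bx)\neq0$. For these, $\nabla f(M_0)$ is row equivalent to
$\left(\begin{smallmatrix}\bw&0\\ \mathbf 0&1\end{smallmatrix}\right)$. By Lemma \ref{orbits},
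$$
\nabla_f(\p^{2n+1}\setminus X)=\{[\,p\,\bw\mid q\,]\;:\;[\bw]\in\nabla_g(\p^{n-1}\setminus V(g)),\ \ (p\mid q)\in\GL_2\}.
$$
The closure of this set is \eqref{cone}.

\smallskip
(ii) The set $X^\circ=X\setminus V(u,v)$ is dense in $X$, because $V(u,v)$ has codimension two in $\p^{2n+1}$. It is the union of the classes $\Orb(M_0)$ with $g(\bx)=0$, hence an image of the irreducible variety $\GL_2\times\{g=0\}\times\K^n$. So $X$ is irreducible. When $g(\bx)=0$, we have $\nabla f(M_0)\neq0$ exactly when $\bw\neq\mathbf 0$, that is, when $\bx$ represents a smooth point of $V(g)$. Thus $\nabla f$ does not vanish identically on $X$, and so $f$ is irreducible.

For such an $\bx$, the second row of $\nabla f(M_0)$ is zero and the first is $(\bw,c)$, where $c=-\bw\by^t$ takes every value as $\by$ varies. By Lemma \ref{orbits},
$$
\nabla_f(X^\circ_{\rm reg})=\{[\,p\,(\bw,c)\,]\;:\;[\bw]\in\nabla_g(V(g)_{\rm reg}),\ \ c\in\K,\ \ 0\neq p\in\K^2\}.
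$$
The closure of this set is $\p^1\times\widetilde Y$.

\smallskip
(iii) By (i) and (ii), $\dim Z_X=\dim Z_{Y^*}+3$ and $\dim X^*=\dim Y+2$.

\smallskip
Since $n\geq2$, we have $\dim Z_X\leq n+2<2n+1$, and the assertions on the hessians of $f$ and $g$ follow from \eqref{rank}. Since $Y$ is non-degenerate, so is $\p^1\times\widetilde Y$, and $X$ is not a cone.
\end{proof}

\begin{example}
The form $f$ again satisfies the hypotheses imposed on $g$, so the construction can be iterated. For a smooth conic, $\codim(Y,Z_{Y^*})=1$. Starting from it, after $k\geq1$ steps we reach an irreducible hypersurface with vanishing hessian, not a cone, with $\codim(X^*,Z_X)=k+1$.
\end{example}

\section{Hypersurfaces with vanishing hessian built from minors of any order}

\subsection{The construction}
Let $g$, $Y$ and $Z_{Y^*}$ be as in Subsection \ref{ss:setup}, and fix $r\geq1$. Let $\p$ be the projective space of matrices $M=(A\mid B)$, where $A$ has size $(r+1)\times n$ and $B$ has size $(r+1)\times r$. Denote the columns of $A$ by $A_1,\ldots,A_n$ and put
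$$
f(M)=g\big(\det(A_1\mid B),\ldots,\det(A_n\mid B)\big),\qquad X=V(f)\subset\p.
$$
Again $f(PM)=\det(P)^df(M)$. For $r=1$ this is the form of Section 2.

Let $\Lambda=\p^{r(r+1)-1}\subset\p^*$ be the space of matrices whose first $n$ columns are zero. The cone with vertex $\Lambda$ over $\p^r\times Z_{Y^*}$ is
\begin{equation}\label{coner}
S(\Lambda,\p^r\times Z_{Y^*})=\{[\,p\,\bw\mid Q\,]\;:\;[\bw]\in Z_{Y^*},\ \ 0\neq(p\mid Q)\in\K^{(r+1)\times(r+1)}\},
\end{equation}
where $p$ is a single column. Let $\widetilde Y\subset(\p^{n+r-1})^*$ be the cone over $Y$ with vertex a $\p^{r-1}$, namely the closure of the set of points $[(\bw,\bc)]$ with $[\bw]\in Y$ and $\bc\in\K^r$.

\subsection{Polar image and dual variety}

\begin{theorem}\label{general}
The form $f$ is irreducible, and $X$ has vanishing hessian and is not a cone. Moreover:
\begin{enumerate}
\item[(i)] $Z_X=S(\Lambda,\p^r\times Z_{Y^*})$;
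\item[(ii)] $X^*=\p^r\times\widetilde Y$, in its Segre embedding, and $(\p^r\times\widetilde Y)^*=X$;
\item[(iii)] $\codim(X^*,Z_X)=\codim(Y,Z_{Y^*})+r^2$ and $\rk\Hm(f)=\rk\Hm(g)+r(r+2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Separate the first row of $M$ from the others. Where the $r\times r$ block $D$ below is invertible, the block determinant formula gives
$$
f\begin{pmatrix}\bx&\bv\\ C&D\end{pmatrix}=\det(D)^d\,g(\bx-\bv D^{-1}C).
$$
Every matrix with $\rk B=r$ is row equivalent to a matrix $M_0$ with $\bv=\mathbf 0$ and $D=I_r$. Put $\bw=\nabla g(\bx)$. Since $\nabla\det(I_r)=I_r$, differentiating at $M_0$ gives
\begin{equation}\label{keyr}
M_0=\begin{pmatrix}\bx&\mathbf 0\\ C&I_r\end{pmatrix},\qquad
f(M_0)=g(\bx),\qquad
\nabla f(M_0)=\begin{pmatrix}\bw&-\bw C^t\\ 0&d\cdot g(\bx)\,I_r\end{pmatrix}.
\end{equation}

(i) The form $f$ vanishes where $\rk B<r$, so $\p\setminus X$ is the union of the classes $\Orb(M_0)$ with $g(\bx)\neq0$. For these, $\nabla f(M_0)$ is row equivalent to
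$\left(\begin{smallmatrix}\bw&\mathbf 0\\ 0&I_r\end{smallmatrix}\right)$. By Lemma \ref{orbits},
$$
\nabla_f(\p\setminus X)=\{[\,p\,\bw\mid Q\,]\;:\;[\bw]\in\nabla_g(\p^{n-1}\setminus V(g)),\ \ (p\mid Q)\in\GL_{r+1}\}.
$$
The closure of this set is \eqref{coner}.

\smallskip
(ii) The locus $\rk B<r$ contains no hypersurface of $\p$, since two distinct maximal minors of $B$ are coprime. Hence $X^\circ=X\cap\{\rk B=r\}$ is dense in $X$. It is the union of the classes $\Orb(M_0)$ with $g(\bx)=0$, hence an image of $\GL_{r+1}\times\{g=0\}\times\K^{r\times n}$. So $X$ is irreducible. When $g(\bx)=0$, we have $\nabla f(M_0)\neq0$ exactly when $\bx$ represents a smooth point of $V(g)$. As before, it follows that $f$ is irreducible.

For such an $\bx$, the only non-zero row of $\nabla f(M_0)$ is $(\bw,\bc)$. Since $\bw\neq\mathbf 0$, the vector $\bc=-\bw C^t$ takes every value in $\K^r$ as $C$ varies. By Lemma \ref{orbits},
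$$
\nabla_f(X^\circ_{\rm reg})=\{[\,p\,(\bw,\bc)\,]\;:\;[\bw]\in\nabla_g(V(g)_{\rm reg}),\ \ \bc\in\K^r,\ \ 0\neq p\in\K^{r+1}\}.
$$
Taking closures gives $X^*=\p^r\times\widetilde Y$, and biduality gives $(\p^r\times\widetilde Y)^*=X$. As $X^*$ is non-degenerate, $X$ is not a cone.

\smallskip
(iii) By (i) and (ii),
$$\dim Z_X=\dim Z_{Y^*}+r+r(r+1),\qquad \dim X^*=\dim Y+2r.$$
Together with \eqref{rank} this gives both formulas. Finally, $\Hm(f)$ has order $(r+1)(n+r)$ and rank at most $n+r(r+2)$. The difference is $r(n-1)>0$, so the hessian of $f$ vanishes.
\end{proof}

\begin{rem}
Part (ii), the inclusion $\subseteq$ in (i) and the vanishing of the hessian make up \cite[Theorem 3.5]{GRS}, where our $n$ is written $N-r+1$. Equality in (i) answers the question in \cite[Remark 3.6]{GRS}. The two formulas in (iii) are stated there conditionally on that equality.
\end{rem}

\end{document}
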